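\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Ad}{Ad}

\title{Nearly optimal bounds for monochromatic induced subgraphs\\ of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(k,d)$ be the least minimum degree that forces a $k$-edge-coloured graph to have a monochromatic induced subgraph of minimum degree at least $d$. Char, Kawarabayashi, and Picasarri-Arrieta showed that $f(k,d)$ exists and that $f(2,d)$ lies between $2^{d/2}$ and a triple exponential in $d$. We prove that $f(2,d)\leq 2^{O(d\log d)}$. When $k$ is much larger than $\log d$, we place $f(k,d)$ between two Ramsey numbers: $R_k(d+1)-1\leq f(k,d)\leq R_{k+1}(d+1)^{1+o(1)}$. For $K_r$-free graphs with $3\leq r\leq d/\log d$, we show that the threshold is $k^{\Theta(d)}$. We obtain similar bounds for induced antidirected subdigraphs of oriented graphs.

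It follows that $K_r$-free graphs of minimum degree $D$ have induced bipartite subgraphs of minimum degree $c\log D$, with $c$ independent of $r$ as long as $r\leq c\log D/\log\log D$, and that odd-signable graphs satisfy $\chi\leq\omega^{1+o(1)}$.
\end{abstract}

\section{Introduction}

This paper concerns the quantitative side of a Ramsey-type theorem of Char, Kawarabayashi, and Picasarri-Arrieta~\cite{CKP}. A subgraph of an edge-coloured graph is {\it monochromatic} if it uses only one colour. It is proved in~\cite{CKP} that there is a least integer $f(k,d)$ such that every $k$-edge-coloured graph $G$ with $\delta(G)\geq f(k,d)$ has a monochromatic induced subgraph of minimum degree at least $d$. The bound obtained there for $f(2,d)$ is triple exponential in $d$. In the other direction, complete graphs show that
\[
f(k,d)\geq R_k(d+1)-1,
\]
where $R_k(t)$ is the $k$-colour Ramsey number of $K_t$. We show that this lower bound is not far from the truth. Throughout the paper $C=3000$, a value we have not tried to optimise.

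\begin{restatable}{theorem}{mainthm}
\label{thm:main}
Let $k,d\geq 1$ be integers and let $0<\theta\leq 1$. Every $k$-edge-coloured graph $G$ with
\[
\delta(G)\geq (2kd)^{Cd/\theta}\, R_{k+1}(d+1)^{1+\theta}
\]
has a monochromatic induced subgraph of minimum degree at least $d$.
\end{restatable}

\begin{corollary}
\label{cor:main}
For $k,d\geq 2$ we have $f(k,d)\leq 2^{O(d\log d+dk\log k)}$, and in particular $f(2,d)\leq 2^{O(d\log d)}$. Moreover, $f(k,d)\leq R_{k+1}(d+1)^{1+o(1)}$ as $k/\log d\to\infty$.
\end{corollary}
\begin{proof}
We have $2^{\Omega(kd)}\leq R_{k+1}(d+1)\leq (k+1)^{(k+1)d}$, see Section~\ref{sec:ramsey}. For the first bound, take $\theta=1$. For the second, take $\theta=\sqrt{\log(2kd)/k}$, which tends to $0$ and satisfies $(2kd)^{Cd/\theta}=2^{C\theta kd}$.
\end{proof}

The proof in~\cite{CKP} first finds a clique or a dense induced bipartite subgraph, by a theorem of Kwan, Letzter, Sudakov, and Tran~\cite{KLST}, and only then looks at the colours. Each of these two steps necessarily costs an exponential. A doubly exponential bound can be reached with the help of the results of Du {\it et al.}~\cite{DGHMS} on $K_{s,s}$-free graphs, and we know of no better earlier bound. Our proof performs both steps at once.

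We expect that $f(2,d)=2^{\Theta(d)}$, but we do not prove it: a factor $\log d$ separates the exponents of our upper and lower bounds. We do remove this factor when large cliques are excluded.

\begin{restatable}{theorem}{cliquethm}
\label{thm:clique}
Let $k,d,r\geq 1$ be integers. Every $k$-edge-coloured $K_r$-free graph $G$ with
\[
\delta(G)\geq (2k)^{Cd}(2kd)^{Cr}
\]
has a monochromatic induced bipartite subgraph of minimum degree at least $d$.
\end{restatable}

For $k\geq2$ and $3\leq r\leq d/\log d$ this bound is $k^{O(d)}$, which is optimal up to the constant in the exponent (Proposition~\ref{prop:lower}).

\medskip

The second main result of~\cite{CKP} is about oriented graphs. An oriented graph is {\it antidirected} if each vertex is a source or a sink, and its degrees are those of its underlying graph. Let $\vec f(r,d)$ be the least minimum degree that forces an oriented graph to contain the transitive tournament $TT_r$ or an induced antidirected subdigraph of minimum degree at least $d$.

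\begin{restatable}{theorem}{orientedthm}
\label{thm:oriented}
For all $r\geq 3$ and $d\geq 2$,
\[
2^{\Omega(r+d)}\leq \vec f(r,d)\leq 2^{O(r+d+\min\{r,d\}\log d)}.
\]
In particular, $\vec f(r,d)=2^{\Theta(r+d)}$ if $r\leq d/\log d$ or $r\geq d\log d$.
\end{restatable}

All three upper bounds come from one statement, for which we need two definitions. A {\it $k$-labelled graph} is a graph in which every \emph{ordered} pair $(x,y)$ of adjacent vertices has a label $\phi(x,y)\in\{1,\dots,k\}$. A {\it homogeneous subgraph} is an induced bipartite subgraph with a bipartition $(X,Y)$ such that all adjacent pairs in $X\times Y$ have the same label. A $k$-edge-colouring is a $k$-labelling, and its homogeneous subgraphs are monochromatic. An orientation is a $2$-labelling, where $\phi(x,y)$ records whether the arc leaves $x$, and its homogeneous subgraphs are antidirected. We write $\Ad(G)$ for the average degree of $G$.

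\begin{restatable}{theorem}{generalthm}
\label{thm:general}
Let $k,d,\rho\geq 1$ be integers. A $k$-labelled graph $G$ has a homogeneous subgraph of minimum degree at least $d$ in each of the following cases.
\begin{enumerate}[(i)]
\item Every set of $\rho$ vertices contains an independent set of size $(2kd)^C$, and $\Ad(G)\geq (2k)^{Cd}\rho$.
\item Every set of $\rho$ vertices contains an independent set of size $d$, and $\Ad(G)\geq (2kd)^{Cd/\theta}\rho^{1+\theta}$ for some $0<\theta\leq1$.
\end{enumerate}
\end{restatable}

The main step is Lemma~\ref{lem:sparse}, which finds either the homogeneous subgraph or a large subgraph of edge density $(2kd)^{-O(1)}$. A dichotomy of the same shape, for induced $C_4$-free subgraphs, is due to Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST}. Our proof adapts the random process that Martinsson and Steiner~\cite{Mar,MS} used to sample independent sets in degenerate triangle-free graphs, with weights kept below a cap as in the work of Allen, Dhawan, and Noel~\cite{ADN}. The analysis by a change of measure and running maxima appears in the recent work of Kuang, Lin, and Wang~\cite{KLW} on $K_{t,t}$-free graphs. We add two things. First, the process builds both sides of the bipartite graph together and rewards edges with the right label, so the measure is tilted by an edge rather than by a vertex. Second, we only need large subgraphs to have density inverse polylogarithmic in the degree, rather than inverse polynomial.

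\medskip

Section~\ref{sec:preliminaries} collects notation, standard tools, and the lower bounds. Section~\ref{sec:applications} gives two applications and describes what remains open. The four theorems above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation}

Graphs are finite, simple, and nonempty. For $U\subseteq V(G)$, we write $e(U)$ for the number of edges of $G[U]$. The chromatic number and the clique number of $G$ are $\chi(G)$ and $\omega(G)$. A {\it hole} is an induced cycle of length at least $4$. We use $\log$ for the binary logarithm and $\ln$ for the natural one. Implicit constants are absolute.

\subsection{Elementary and probabilistic tools}

The first fact follows by repeatedly deleting vertices of degree at most $d-1$.

\begin{proposition}
\label{prop:core}
If $e(U)>(d-1)|U|$, then $G[U]$ has an induced subgraph of minimum degree at least $d$.
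\end{proposition}

Next, an upper bound on the density of all vertex sets extends to bounded weights.

\begin{proposition}
\label{prop:weighted}
Let $0<\epsilon\leq1\leq M$, and suppose that $e(U)\leq\epsilon|U|^2+M|U|$ for all $U\subseteq V(G)$. If $W>0$ and $u\colon V(G)\to[0,W]$ has sum at most $s$, then
\[
\sum_{yz\in E(G)}u(y)u(z)\leq \epsilon s^2+2MWs.
\]
\end{proposition}
\begin{proof}
Put each vertex $y$ in $U$ independently with probability $u(y)/W$. The left-hand side equals $W^2\,\EE\, e(U)$, while $\EE|U|\leq s/W$ and $\EE|U|^2\leq (s/W)^2+s/W$.
\end{proof}

We also use the following form of the maximal inequality.

\begin{proposition}
\label{prop:maximal}
Let $(Z_s)_{s\leq n}$ and $(\eta_s)_{s<n}$ be nonnegative processes on a finite probability space, adapted to a filtration $(\mathcal F_s)$. Suppose that $Z_1$ is constant and $\EE(Z_{s+1}\mid\mathcal F_s)\leq Z_s+\eta_s$ for all $s<n$. Let $\tau\leq n$ be a stopping time and $h=Z_1+\EE\sum_{s<\tau}\eta_s$. Then $\EE Z_\tau\leq h$, and $\PP(\max_{s\leq\tau}Z_s\geq u)\leq h/u$ for all $u>0$.
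\end{proposition}
\begin{proof}
The process $Z_s-\sum_{j<s}\eta_j$ is a supermartingale, so $\EE Z_\sigma\leq h$ for every stopping time $\sigma\leq\tau$. Apply this to $\tau$, and to the minimum of $\tau$ and the first time at which $Z_s\geq u$.
\end{proof}

\subsection{Ramsey numbers and lower bounds}
\label{sec:ramsey}

Let $R(t_1,\dots,t_k)$ be the least $n$ such that every $k$-edge-colouring of $K_n$ has, for some $i$, a clique of size $t_i$ in colour $i$. The argument of Erd\H{o}s and Szekeres~\cite{ES} gives
\[
R(t_1,\dots,t_k)\leq\frac{(t_1+\dots+t_k-k)!}{(t_1-1)!\cdots(t_k-1)!}.
\]
We need the following special cases:
\begin{equation}
\label{eq:ramsey}
R_k(d+1)\leq k^{kd},\qquad R(r,m)\leq m^{r},\qquad R(r,r,m)\leq\min\{(2m)^{2r},\,3^{2r+m}\}.
\end{equation}
Erd\H{o}s~\cite{Erd} proved that $R_2(t)>2^{t/2}$ for $t\geq3$. Taking products of colourings~\cite{Lef} then gives $R_k(d+1)\geq 2^{\Omega(kd)}$ for $k,d\geq 2$.

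The remaining lower bounds are the usual first moment computations. The second is due to Erd\H{o}s and Moser~\cite{EM}.

\begin{proposition}
\label{prop:lower}
Let $k,d\geq 2$ and $r\geq3$.
\begin{enumerate}[(a)]
\item For $n=\lfloor k^{(d-1)/2}\rfloor$, some $k$-edge-colouring of $K_{n,n}$ has no monochromatic induced subgraph of minimum degree at least $d$.
\item Some tournament on $\lfloor 2^{(r-1)/2}\rfloor$ vertices contains no $TT_r$.
\end{enumerate}
\end{proposition}
\begin{proof}
An induced subgraph of $K_{n,n}$ of minimum degree at least $d$ contains $K_{d,d}$. In a random colouring, the expected number of monochromatic copies of $K_{d,d}$ is at most $n^{2d}k^{1-d^2}\leq k^{1-d}<1$. In a random tournament on $n\leq 2^{(r-1)/2}$ vertices, the expected number of copies of $TT_r$ is less than $n^r2^{-r(r-1)/2}\leq1$.
\end{proof}

\section{Applications and open questions}
\label{sec:applications}

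\subsection{Induced bipartite subgraphs of \texorpdfstring{$K_r$}{Kr}-free graphs}

Answering a question of Esperet, Kang, and Thomass\'e~\cite{EKT}, Kwan {\it et al.}~\cite{KLST} proved that, for fixed $r$, every $K_r$-free graph of minimum degree $D$ has an induced bipartite subgraph of minimum degree $\Omega(\log D/\log\log D)$. The order $\log D$ would be best possible even for $r=3$, see~\cite{CJKP}. It was reached for triangle-free graphs in~\cite{Mar,MS}, and for $K_{t,t}$-free graphs in~\cite{DNR,KLW}. For fixed $r$, one can also derive a bound of order $(\log D)/r$ from the theorem of Dhawan, Nguyen, and Rathi~\cite{DNR} on locally sparse degenerate graphs, by repeatedly passing to a dense neighbourhood. With a single colour, Theorem~\ref{thm:clique} shows that no dependence on $r$ is needed, in a range where $r$ may grow with $D$.

\begin{corollary}
\label{cor:bipartite}
Let $c=1/(3C)$, let $D$ be sufficiently large, and let $r\leq c\log D/\log\log D$. Every $K_r$-free graph of minimum degree at least $D$ has an induced bipartite subgraph of minimum degree at least $c\log D$.
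\end{corollary}
\begin{proof}
Let $d=\lceil c\log D\rceil$. For large $D$ we have $2d\leq\log D$, so $2^{Cd}(2d)^{Cr}\leq 2^C D^{2/3}\leq D$. Apply Theorem~\ref{thm:clique} with $k=1$.
\end{proof}

\subsection{Almost linear \texorpdfstring{$\chi$}{chi}-boundedness}

Let $\mathcal{EH}^{(k)}$ be the class of graphs having a $k$-edge-colouring with no monochromatic even hole. A graph is {\it odd-signable} if its edges can be given weights $0$ and $1$ so that every induced cycle has odd weight; such graphs belong to $\mathcal{EH}^{(2)}$. A graph is {\it $\mathcal{AC}$-free} if it has an orientation with no induced antidirected cycle. It is shown in~\cite{CKP} that $\chi$ is bounded by a polynomial in $\omega$ in each of these classes, and it is asked whether a linear bound holds for $\mathcal{EH}^{(k)}$. We do not settle this question, but we bring the exponent down to $1+o(1)$.

\begin{corollary}
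\label{cor:chi}
Every graph $G\in\mathcal{EH}^{(k)}$ with clique number $\omega$ satisfies
\[
\chi(G)\leq 1+(\omega+1)\,(4k)^{(2C+1)\sqrt{\log(\omega+1)}}.
\]
The same bound, with $k=2$, holds for $\mathcal{AC}$-free graphs.
\end{corollary}
\begin{proof}
Label $G$ by a colouring or an orientation that witnesses the hypothesis. There is no homogeneous subgraph of minimum degree at least $2$, since a shortest cycle in it would be a monochromatic or antidirected even hole. Any $\omega+1$ vertices include two nonadjacent ones. By Theorem~\ref{thm:general}(ii) with $d=2$, every induced subgraph of $G$ thus has average degree less than $(4k)^{2C/\theta}(\omega+1)^{1+\theta}$. Take $\theta=1/\sqrt{\log(\omega+1)}$ and colour greedily.
\end{proof}

\subsection{The remaining logarithm}

The main question left open is the following.

\begin{conjecture}
\label{conj:main}
$f(2,d)\leq 2^{O(d)}$.
\end{conjecture}

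Our results reduce it to graphs whose independence number is polynomial in $d$. Let $g(d)$ be the least integer such that every $2$-edge-coloured graph on $g(d)$ vertices has an independent set of size $(4d)^C$ or a monochromatic induced subgraph of minimum degree at least $d$. It exists by Ramsey's theorem.

\begin{corollary}
$f(2,d)\leq 4^{Cd}g(d)$.
\end{corollary}
\begin{proof}
In a graph with no monochromatic induced subgraph of minimum degree at least $d$, every set of $g(d)$ vertices contains an independent set of size $(4d)^C$. Apply Theorem~\ref{thm:general}(i).
\end{proof}

So Conjecture~\ref{conj:main} would follow from $g(d)\leq 2^{O(d)}$. In our proof the factor $\log d$ is lost only in Lemma~\ref{lem:drc}, where dependent random choice is applied at density $d^{-O(1)}$.

\section{Finding homogeneous subgraphs}
\label{sec:proofs}

Throughout this section, $k$ and $d$ are positive integers and
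\[
\beta=2^{12}k^2,\qquad \epsilon=(\beta d)^{-10}.
\]
Note that $\beta\leq(2k)^{12}$ and $\beta d\leq\beta^d$.

\subsection{Graphs with no large dense subgraph}

\begin{lemma}
\label{lem:sparse}
Let $M\geq1$. Every $k$-labelled graph $G$ with $\Ad(G)\geq\beta^{210d}M$ has a homogeneous subgraph of minimum degree at least $d$, or a set $U$ of at least $M$ vertices with $e(U)\geq\epsilon|U|^2$.
\end{lemma}
\begin{proof}
Suppose that there is no such set $U$. Then
\begin{equation}
\label{eq:sparse}
e(U)\leq\epsilon|U|^2+M|U|\qquad\text{for all } U\subseteq V(G).
\end{equation}
Replace $G$ by an induced subgraph of largest average degree. Let $n$ be its order and $D\geq\beta^{210d}M$ its average degree. Every subgraph now has a vertex of degree at most $D$, so we can order the vertices in such a way that each has at most $D$ earlier neighbours. Set
\[
t=\Big\lceil\frac{D}{16k}\Big\rceil,\qquad a=\frac dD,\qquad b=\frac{16d}{\beta t},\qquad W=a\beta^{200d}.
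\]
Since $D/(16k)\leq t\leq D/(8k)$ and $\beta^{-10d}\leq\epsilon$, we have
\begin{equation}
\label{eq:parameters}
\frac{a}{32k}\leq b\leq\frac{a}{16k},\qquad M\leq\epsilon D,\qquad MW\leq\epsilon d,\qquad \beta W\leq\frac12.
\end{equation}

\medskip\noindent{\bf Choosing the two sides.}
By considering a uniformly random set, we find $X\subseteq V(G)$ such that at least a quarter of the $Dn/2$ edges have their earlier end in $X$ and their later end outside $X$. Then at least $n/16$ vertices outside $X$ have at least $D/16$ earlier neighbours in $X$. By the pigeonhole principle, there are a label $i$ and a set $Y$, disjoint from $X$, with $|Y|\geq n/(16k)$ and the following property. Each $y\in Y$ has a set $F_y\subseteq X$ of exactly $t$ earlier neighbours such that $\phi(x,y)=i$ for all $x\in F_y$.

Delete the vertices outside $X\cup Y$, and name the others $1,2,\dots$ in order. Let $N^-(y)$ be the set of earlier neighbours of $y$. For any two vertices $z,y$, define
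\[
\lambda(z,y)=
\begin{cases}
1&\text{if } z\notin N^-(y),\\
\beta&\text{if } y\in Y\text{ and } z\in F_y,\\
0&\text{otherwise.}
\end{cases}
\]

\medskip\noindent{\bf The random process.}
We visit the vertices in order and select some of them. Just before step $z$, each vertex $y$ has a weight $w_z(y)\in[0,W]$. Initially $w_1(y)=a$ for $y\in Y$, and $w_1(y)=b$ for $y\in X$. At step $z$, we select $z$ with probability $q_z=w_z(z)$. We then put, for every vertex $y$,
\[
\mu_z(y)=
\begin{cases}
\lambda(z,y)&\text{if $z$ is selected,}\\[2pt]
\dfrac{1-\lambda(z,y)q_z}{1-q_z}&\text{otherwise,}
\end{cases}
\]
and $w_{z+1}(y)=w_z(y)\mu_z(y)$, unless this product exceeds $W$. In that case we say that $y$ {\it overflows}, and we put $w_{z+1}(y)=0$. The factors $\mu_z(y)$ are nonnegative since $\beta W\leq1/2$. They equal $1$ unless $z\in N^-(y)$, so the weight of $y$ stays equal to $q_y$ from step $y$ onwards.

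Let $S$ be the set of selected vertices. If $z<y$ are adjacent and both selected, then $\lambda(z,y)\neq0$, so $y\in Y$ and $z\in F_y$. Hence $G[S]$ is homogeneous whenever $S$ is nonempty. Each factor $\mu_z(y)$ has conditional expectation $1$, so $\PP(y\in S)=\EE q_y\leq w_1(y)$. By~\eqref{eq:parameters},
\begin{equation}
\label{eq:size}
\EE|S|\leq a|Y|+bn\leq 2a|Y|.
\end{equation}

For $v\in Y$, call a vertex $x\in F_v$ {\it good for $v$} if it has at most $D/(\beta^3d)$ neighbours in $N^-(v)$. By~\eqref{eq:sparse} and~\eqref{eq:parameters}, we have $e(N^-(v))\leq2\epsilon D^2$. So at most $4\epsilon\beta^3dD\leq D/(32k)\leq t/2$ vertices of $F_v$ are not good for $v$. We shall prove that
\begin{equation}
\label{eq:pair}
\PP(x\in S\text{ and }v\in S)\geq\frac{\beta ab}{4}\qquad\text{whenever $x$ is good for $v$.}
\end{equation}
This implies the lemma. Indeed, it gives $\EE\, e(S)\geq |Y|\cdot\frac t2\cdot\frac{\beta ab}{4}=2da|Y|$. Together with~\eqref{eq:size}, this shows that $e(S)>(d-1)|S|$ for some outcome, and Proposition~\ref{prop:core} applies.

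\medskip\noindent{\bf Changing the measure.}
Fix $v\in Y$ and a vertex $x$ that is good for $v$. Let
\[
J=\big(N^-(x)\cup N^-(v)\big)\setminus\{x\},
\]
and let $T\subseteq J$ be the set of neighbours of $x$ in $N^-(v)$. Thus $a|J|\leq 2d$ and $a|T|\leq\beta^{-3}$.

An {\it outcome} is a sequence of decisions for the steps $1,\dots,v-1$. It determines the weights $w_1,\dots,w_v$. We define a second probability measure $\QQ$ on outcomes, keeping the same rules for updating weights. Under $\QQ$, the vertex $x$ is always selected, and a vertex $z\neq x$ is selected with probability $\gamma_zq_z$, where $\gamma_z=\lambda(z,x)\lambda(z,v)$. Since $x\in X$, we have $\lambda(z,x)\in\{0,1\}$, so $\gamma_z\in\{0,1,\beta\}$. Also, $\gamma_z=1$ for $z\notin J\cup\{x\}$.

Fix an outcome. For $z<v$ with $z\neq x$, let $P_z$ and $Q_z$ be the probabilities of the decision made at step $z$, given the earlier decisions, under $\PP$ and $\QQ$ respectively. Checking the two possible decisions gives
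\[
P_z\,\mu_z(x)\,\mu_z(v)=\kappa_zQ_z,\qquad\text{where}\quad
\kappa_z=
\begin{cases}
1&\text{if } z\notin N^-(x),\\[2pt]
\dfrac{1-\lambda(z,v)q_z}{1-q_z}&\text{if } z\in N^-(x).
\end{cases}
\]
We have $\kappa_z\geq1$ unless $z\in N^-(x)\cap F_v\subseteq T$, and $\kappa_z\geq1-\beta q_z$ in all cases. Hence $\prod_z\kappa_z\geq1-\beta\sum_{z\in T}q_z$.

Call an outcome {\it safe} if $x$ is selected, neither $x$ nor $v$ overflows, and $\sum_{z\in T}q_z\leq1/(2\beta)$. For a safe outcome $\xi$, with products over all $z<v$ other than $x$, we have
\[
\PP(\xi)=q_x\prod_zP_z,\qquad q_x=b\prod_z\mu_z(x),\qquad q_v=a\beta\prod_z\mu_z(v).
\]
Therefore $\PP(\xi)\,q_v=\beta ab\,\QQ(\xi)\prod_z\kappa_z\geq\frac12\beta ab\,\QQ(\xi)$. Summing over safe outcomes, we see that~\eqref{eq:pair} follows from
\begin{equation}
\label{eq:safe}
\QQ(\text{the outcome is safe})\geq\frac12.
\end{equation}
From now on, all expectations are taken under $\QQ$.

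\medskip\noindent{\bf Bounding the drift.}
Let $y\in J$. For a step $z\neq x$, the expectation of $\mu_z(y)$ given the earlier decisions is
\[
\gamma_zq_z\lambda(z,y)+(1-\gamma_zq_z)\frac{1-\lambda(z,y)q_z}{1-q_z}
=1+\frac{q_z(\gamma_z-1)(\lambda(z,y)-1)}{1-q_z}.
\]
This is at most $1+2\beta^2q_z$, and it equals $1$ unless $z\in J\cap N^-(y)$. At step $x$ we have $\mu_x(y)=\lambda(x,y)\leq c_y$, where $c_y=\beta$ if $y\in T\cap Y$ and $c_y=1$ otherwise.

Let $\overline w_z(y)=\max_{s\leq z}w_s(y)$ and $\Lambda=(\beta d)^2$. Let $\tau$ be the least $z\leq v$ such that $\sum_{y\in J}\overline w_z(y)>\Lambda$, and let $\tau=v$ if there is none. This is a stopping time, and $\tau>1$ because $a|J|\leq\Lambda$. For $y\in J$, put
\[
\Delta_y=2\beta^2\sum_{\substack{z\in J\cap N^-(y)\\ z<\tau}}q_z\,w_z(y).
\]
Let $u$ be equal to $\overline w_{\tau-1}$ on $J$ and to $0$ elsewhere. It takes values in $[0,W]$ and has sum at most $\Lambda$. For $z,y\in J$ with $z<\tau$, we have $q_z\leq u(z)$ and $w_z(y)\leq u(y)$. So Proposition~\ref{prop:weighted} and~\eqref{eq:parameters} give, for every outcome,
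\begin{equation}
\label{eq:drift}
\sum_{y\in J}\Delta_y\leq2\beta^2\big(\epsilon\Lambda^2+2MW\Lambda\big)\leq4\beta^2\epsilon\Lambda^2\leq\beta^{-3}.
\end{equation}

Now apply Proposition~\ref{prop:maximal} to the process $Z_s$ that equals $w_s(y)$ for $s\leq x$ and $w_s(y)/c_y$ for $s>x$. We take $\eta_s=2\beta^2q_sw_s(y)$ for $s\in J\cap N^-(y)$, and $\eta_s=0$ otherwise. With $h(y)=c_y\big(w_1(y)+\EE\Delta_y\big)$, we obtain
\[
\EE\, w_\tau(y)\leq h(y)\qquad\text{and}\qquad\QQ\big(\overline w_\tau(y)\geq p\big)\leq h(y)/p\quad\text{for all } p>0.
\]
We integrate the second inequality over $b\leq p\leq W$. As $h(y)\geq b$, $W/b\leq\beta^{201d}$ and $\beta\geq2^{12}$, this yields
\[
\EE\,\overline w_\tau(y)\leq b+h(y)\ln(W/b)\leq h(y)(1+201d\ln\beta)\leq\beta d\,h(y).
\]
Finally, recall that $c_y=1$ outside $T\cap Y$, that $F_v\subseteq X$, and that $tb=16d/\beta$. By~\eqref{eq:drift},
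\[
\sum_{y\in J}h(y)\leq 2d+2\beta^{-2}\leq3d,\qquad
\sum_{y\in T}h(y)\leq2\beta^{-2},\qquad
\sum_{y\in F_v\setminus\{x\}}h(y)\leq tb+\beta^{-3}\leq\frac{17d}{\beta}.
\]

\medskip\noindent{\bf Most outcomes are safe.}
Consider the following four events.
\begin{enumerate}[(E1)]
\item $\sum_{y\in J}\overline w_\tau(y)\leq\Lambda$.
\item $\sum_{y\in J}w_\tau(y)\leq30d$.
\item $\sum_{y\in T}w_\tau(y)\leq1/(2\beta)$.
\item At most $170d$ vertices $z\in F_v\setminus\{x\}$ with $z<\tau$ are selected.
\end{enumerate}
By Markov's inequality, the first three fail with probability at most $3/\beta$, $1/10$ and $4/\beta$ respectively. If $z<\tau$, then $z$ is selected with probability at most $\beta q_z$, and $q_z=w_\tau(z)$. So the number counted in (E4) has expectation at most $\beta\sum_{z\in F_v\setminus\{x\}}h(z)\leq17d$, and (E4) fails with probability at most $1/10$. Thus all four events hold with probability at least $1/2$.

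Suppose that they do. By (E1) we have $\tau=v$, so $w_\tau(y)=q_y$ for all $y\in J$. The weights of $x$ and $v$ can increase in only two ways. A selected vertex of $F_v$ multiplies the weight of $v$ by $\beta$, and an unselected vertex $z\in J$ multiplies each of the two weights by at most $1/(1-q_z)\leq e^{2q_z}$. By (E2) and (E4), no update takes either weight above
\[
a\,\beta^{170d+1}e^{60d}\leq a\beta^{200d}=W.
\]
So neither $x$ nor $v$ overflows, and by (E3) the outcome is safe. This proves~\eqref{eq:safe}, and with it the lemma.
\end{proof}

\subsection{Dense graphs}

We treat dense graphs in two ways, one for each part of Theorem~\ref{thm:general}. The first uses independent sets of size polynomial in $d$. Its last step, in which a random subset of one side removes the unwanted labels, follows the idea of~\cite{CKP}.

\begin{lemma}
\label{lem:dense}
Let $m=(\beta d)^{11}$. Let $H$ be a $k$-labelled graph with $n$ vertices and at least $\epsilon n^2$ edges, in which every set of $\rho$ vertices contains an independent set of size $m$. If $n\geq\beta^{23d}\rho$, then $H$ has a homogeneous subgraph of minimum degree at least $d$.
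\end{lemma}
\begin{proof}
Remove disjoint independent sets of size $m$ until fewer than $\rho\leq\epsilon n$ vertices remain. The degrees in $H$ of the removed vertices sum to at least $2\epsilon n^2-\rho n\geq\epsilon n^2$. So one of the removed sets, say $I$, has degree sum at least $\epsilon nm$. It follows that at least $\epsilon n/2$ vertices have at least $\epsilon m/2\geq4kd$ neighbours in $I$. None of them lies in $I$.

By the pigeonhole principle, there are an integer $s\geq4kd$, a label $i$, and a set $Y_0$ of at least $\epsilon n/(2km)$ vertices with the following property. Each $y\in Y_0$ has exactly $s$ neighbours $x\in I$, and at least $s/k$ of them satisfy $\phi(x,y)=i$.

Put each vertex of $I$ in $X$ independently with probability $q=2d/s\leq1/2$. Let $Y_1$ be the set of vertices $y\in Y_0$ that have exactly $2d$ neighbours $x\in X$, all with $\phi(x,y)=i$. Since $1-q\geq4^{-q}$, each $y\in Y_0$ belongs to $Y_1$ with probability at least
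\[
\binom{\lceil s/k\rceil}{2d}q^{2d}(1-q)^s\geq\Big(\frac{s}{2kd}\Big)^{2d}\Big(\frac{2d}{s}\Big)^{2d}4^{-2d}=(4k)^{-2d}.
\]
As $(2km/\epsilon)(4k)^{2d}\leq\beta^{23d}$, some choice of $X$ gives $|Y_1|\geq\rho$. Then $Y_1$ contains an independent set $Y$ of size $m$. The graph $H[X\cup Y]$ is homogeneous, and it has at most $2m$ vertices and exactly $2dm$ edges. We conclude by Proposition~\ref{prop:core}.
\end{proof}

The second lemma is a standard application of dependent random choice, see~\cite{FS}. It only needs independent sets of size $d$.

\begin{lemma}
\label{lem:drc}
Let $0<\theta\leq1$. Let $H$ be a $k$-labelled graph with $n$ vertices and at least $\epsilon n^2$ edges, in which every set of $\rho$ vertices contains an independent set of size $d$. If $n\geq(\beta d)^{33d/\theta}\rho^{1+\theta}$, then $H$ has a homogeneous subgraph isomorphic to $K_{d,d}$.
\end{lemma}
\begin{proof}
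Some label $i$ appears on at least $2\epsilon n^2/k$ ordered pairs. Write $x\to y$ if $x$ and $y$ are adjacent and $\phi(x,y)=i$. Call a set $X$ of $d$ vertices {\it poor} if fewer than $\rho$ vertices $y$ satisfy $x\to y$ for all $x\in X$.

Let $s=\lceil d(1+1/\theta)\rceil\leq3d/\theta$. Choose vertices $y_1,\dots,y_s$ independently and uniformly, and let $U$ be the set of vertices $x$ with $x\to y_j$ for all $j$. By convexity, and since $k/\epsilon\leq(\beta d)^{11}$,
\[
\EE|U|\geq(2\epsilon/k)^sn\geq2^s\rho\geq\rho+1.
\]
Since $\rho/n\leq n^{-\theta/(1+\theta)}$, the expected number of poor subsets of $U$ is at most $n^d(\rho/n)^s\leq1$. Deleting one vertex from each poor subset, we obtain for some outcome a set of at least $\rho$ vertices with no poor subset. It contains an independent set $X$ of size $d$. As $X$ is not poor, there is an independent set $Y$ of size $d$ with $x\to y$ for all $x\in X$ and $y\in Y$. Then $H[X\cup Y]$ is the required subgraph.
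\end{proof}

\subsection{Proofs of the main results}

\generalthm*
\begin{proof}
Let $M=\beta^{23d}\rho$ in case (i), and $M=(\beta d)^{33d/\theta}\rho^{1+\theta}$ in case (ii). Since $\beta\leq(2k)^{12}$ and $C=12\cdot250$, in both cases $\Ad(G)\geq\beta^{210d}M$. By Lemma~\ref{lem:sparse}, we may assume that some set $U$ of at least $M$ vertices satisfies $e(U)\geq\epsilon|U|^2$. In case (i) we have $(\beta d)^{11}\leq(2kd)^C$, so Lemma~\ref{lem:dense} applies to $G[U]$. In case (ii), Lemma~\ref{lem:drc} applies to $G[U]$.
\end{proof}

\mainthm*
\begin{proof}
A monochromatic $K_{d+1}$ is an induced subgraph of minimum degree $d$, so assume that there is none. Viewing non-edges as an extra colour, we see that every set of $R_{k+1}(d+1)$ vertices contains an independent set of size $d+1$. Apply Theorem~\ref{thm:general}(ii).
\end{proof}

\cliquethm*
\begin{proof}
Let $m=(2kd)^C$. By~\eqref{eq:ramsey}, every set of $m^r$ vertices contains an independent set of size $m$. Apply Theorem~\ref{thm:general}(i).
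\end{proof}

\orientedthm*
\begin{proof}
Consider an oriented graph with no $TT_r$, viewed as a $2$-labelled graph. Order its vertices arbitrarily, and colour each pair according to whether it spans a forward arc, a backward arc, or no arc. A clique in one of the first two colours is a transitive tournament. Hence, for every $m$, each set of $R(r,r,m)$ vertices contains an independent set of size $m$.

By~\eqref{eq:ramsey} and Theorem~\ref{thm:general}(i) with $m=(4d)^C$, we get
\[
\vec f(r,d)\leq4^{Cd}\big(2(4d)^C\big)^{2r}=2^{O(d+r\log d)}.
\]
By~\eqref{eq:ramsey} and Theorem~\ref{thm:general}(ii) with $\theta=1$, we get
\[
\vec f(r,d)\leq(4d)^{Cd}\,3^{4r+2d}=2^{O(r+d\log d)}.
\]
The smaller of these two bounds is the one claimed.

For the lower bound, take the $2$-edge-coloured graph $K_{n,n}$ of Proposition~\ref{prop:lower}(a), and orient each edge towards the first or the second side according to its colour. There is no $TT_3$. In a connected antidirected subdigraph all arcs point towards the same side, so no induced antidirected subdigraph has minimum degree at least $d$. Thus $\vec f(r,d)>\lfloor2^{(d-1)/2}\rfloor$. Moreover, an induced antidirected subdigraph of a tournament has at most two vertices, so Proposition~\ref{prop:lower}(b) gives $\vec f(r,d)\geq\lfloor2^{(r-1)/2}\rfloor$.
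\end{proof}

\end{document}
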